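\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Stab}{Stab}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{inductionhypothesis}[theorem]{Induction Hypothesis}

\title[Exponential singularities and stability conditions]{The strata of differentials with exponential singularities\\ and the stability spaces of Fukaya categories of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the connected components of every stratum of quadratic differentials with at least one exponential singularity, in every genus and with arbitrary zeros and poles. We do so over Teichm\"uller space. There the homotopy class of the horizontal line field is a complete invariant, apart from one hyperelliptic family and a short list of cases in genus one.

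As a consequence, we find all components of the space of stability conditions on the Fukaya category of any fully stopped graded surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article is about two connectedness problems. The first asks for the components of a stratum of differentials on Riemann surfaces. For holomorphic and meromorphic differentials the answer is known. We allow singularities of the form $z^me^{h(z)}dz^2$, where $h$ has a pole. These go back to Nevanlinna \cite{Nev} and were studied in higher genus by Biswas and P\'erez-Marco \cite{BPM}.

The second problem asks whether the space of stability conditions on a triangulated category is connected. For Fukaya categories of surfaces it is a special case of the first, provided that we keep track of a marking of the surface. We solve the marked problem, and both classifications follow.

\subsection{Strata of differentials}

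Kontsevich and Zorich \cite{KZ} classified the components of the strata of holomorphic abelian differentials. Lanneau \cite{Lan} treated quadratic differentials, and Boissy \cite{Boi} and Chen--Gendron \cite{CG} allowed poles of any order. The marked problem is finer, since it also asks for the monodromy of each component. Calderon and Salter \cite{CS} solved it for holomorphic abelian differentials in genus at least five. See \cite{CY} for a recent survey.

Let $S$ be a compact connected oriented surface of genus $g$, with boundary components $\partial_1,\dots,\partial_r$ and a line field $\nu$. A \emph{curve} always means a simple closed curve. The \emph{winding number} $w(c)$ of an oriented curve is the number of counterclockwise half-turns of its tangent relative to $\nu$. The \emph{order} of $\partial_i$, oriented with $S$ on its left, is
\[
m_i=-w(\partial_i)-2 .
\]
The Poincar\'e--Hopf theorem gives $\sum m_i=4g-4$.

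\begin{definition}
A \emph{graded surface} is a pair $(S,\nu)$ as above, together with $n_i\geq0$ disjoint closed intervals in each $\partial_i$, called \emph{stops}. We call $\partial_i$ \emph{ordinary} if $n_i=0$. We require that $n=\sum n_i$ be positive, and that $m_i\neq0$ whenever $\partial_i$ is ordinary.
\end{definition}

\begin{definition}
Let $X$ be a compact Riemann surface of genus $g$ with distinct points $p_1,\dots,p_r$. Let $\varphi$ be a holomorphic quadratic differential without zeros on $X-\{p_i\}$, such that near $p_i$
\[
\varphi=z^{m_i}e^{h_i(z)}dz^2,
\]
where $h_i$ has a pole of order exactly $n_i$, and is holomorphic if $n_i=0$. The isomorphism classes of such data form the \emph{stratum} of type $(m_i,n_i)_i$.

A \emph{marking} is an orientation preserving identification of $S$ with the real blow-up of $X$ at the $p_i$, together with a homotopy from $\nu$ to the horizontal line field of $\varphi$. It must take $\partial_i$ to the circle over $p_i$, and the stops to the $n_i$ arcs of directions in which $e^{h_i}$ grows. Markings are taken up to isotopy. The marked differentials form the \emph{marked stratum} $\M(S)$.
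\end{definition}

The marked stratum is a complex manifold of dimension
\[
N=2g-2+r+n .
\]
Two notions are needed to list the exceptions to connectedness. In genus one, we call $\nu$ \emph{flat} if every nonseparating curve has winding number zero. When $n=2$ and no boundary component is ordinary, a \emph{hyperelliptic involution} of $S$ is an orientation preserving involution which exchanges the stops and whose quotient is a disc. We identify two involutions if they are conjugate by a homeomorphism isotopic to the identity.

\begin{theorem}\label{thm:main}
The marked stratum $\M(S)$ is nonempty and connected, except in the following cases.
\begin{enumerate}
\item[(a)] $g=r=n=1$. Then $\M(S)$ is empty if $\nu$ is flat, and has infinitely many components otherwise.
\item[(b)] $g=n=1$, exactly two of the orders are nonzero, say $m$ and $-m$, and $m$ divides the winding number of every nonseparating curve. Then $\M(S)$ has infinitely many components.
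\item[(c)] $g=1$, $r=2$, $n_1=n_2=1$ and $\nu$ is flat. Then $\M(S)$ has infinitely many components.
\item[(d)] $g\geq2$, $n=2$, no boundary component is ordinary, and some hyperelliptic involution preserves $\nu$ up to homotopy. Then there are infinitely many such involutions. The space $\M(S)$ has one component for each of them, and exactly one other component.
\end{enumerate}
In cases \textup{(a)--(c)} the components, if any, are permuted simply transitively by the powers of the Dehn twist about a boundary component carrying a stop.
\end{theorem}

Forgetting the marking gives the analogue of the Kontsevich--Zorich theorem.

\begin{corollary}\label{cor:unmarked}
Consider a stratum with $g\geq2$ and $n\geq1$. It has one hyperelliptic component if its type is $(4g-4,2)$ or $(2g-2,1),(2g-2,1)$, and none otherwise. Its remaining components are the following.
\begin{itemize}
\item One component consists of differentials which are not squares of $1$-forms.
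\item If all $m_i$ are even, the squares form one more component, unless all $m_i$ are divisible by four. In that case they form two, separated by the Arf invariant.
\end{itemize}
The monodromy group of each nonhyperelliptic component is the full stabilizer of its line field in the mapping class group.
\end{corollary}

\subsection{Stability conditions}

Bridgeland \cite{Bri} attached to a triangulated category a complex manifold of stability conditions. Often one component of this manifold is understood, and it is hard to decide whether there are others.

A graded surface is \emph{fully stopped} if it has no ordinary boundary component. Let $\mathcal F(S)$ be its partially wrapped Fukaya category. These categories include the bounded derived categories of all connected gentle algebras of finite global dimension \cite{LP}.

\begin{theorem}[Haiden--Katzarkov--Kontsevich \cite{HKK}, Takeda \cite{Tak}]\label{thm:hkk}
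If $S$ is fully stopped, then $\Stab\mathcal F(S)$ is homeomorphic to $\M(S)$.
\end{theorem}

The first of these papers identifies $\M(S)$ with a union of components, and the second shows that there are no more. This leaves open what the components of $\M(S)$ are. Connectedness is known for discs and annuli; see \cite{HKK}, and \cite{BPP,QW} for algebraic treatments of some of these cases. We know of no earlier classification in arbitrary genus.

\begin{corollary}\label{cor:stab}
Let $S$ be fully stopped. Then $\Stab\mathcal F(S)$ is nonempty and connected, except in cases \textup{(a)}, \textup{(c)} and \textup{(d)} of Theorem \ref{thm:main}, where its components are as described there. In particular, it is connected whenever $S$ has at least three stops, and whenever $S$ has one stop and genus at least two.
\end{corollary}

The surfaces in (c) and (d) are among those used by Chang, Haiden and Schroll \cite{CHS} to disprove the Bondal--Polishchuk conjecture, and the hyperelliptic involution is the reason there too. We claim no novelty for the fact that such exceptions occur. The content of Theorem \ref{thm:main} is that the list is complete.

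\subsection{Guide to readers}
\begin{itemize}
\item Section \ref{sec:flat} recalls the flat geometry that we use, and characterizes hyperelliptic differentials.
\item Section \ref{sec:cut} sets up the inductive step, which cuts a flat surface along a complete geodesic.
\item Section \ref{sec:low} treats genus zero and one by explicit formulas.
\item Section \ref{sec:high} proves Theorem \ref{thm:main} in genus at least two.
\item Section \ref{sec:cor} derives the two corollaries.
\end{itemize}

\section{Flat Geometry}\label{sec:flat}

\subsection{Winding numbers}

We use three standard properties of line fields; see \cite[\S1]{LP}.
\begin{enumerate}
\item[(W1)] The homotopy classes of line fields form a torsor under $H^1(S,\Z)$, and they are distinguished by their winding numbers.
\item[(W2)] Sliding a curve across a boundary component of order $m$ changes its winding number by $\pm m$. Here the old curve, the new curve and the boundary component bound a pair of pants.
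\item[(W3)] For a Dehn twist $t_a$ we have $w(t_a^kc)=w(c)\pm k\langle a,c\rangle w(a)$, where $\langle a,c\rangle$ is the algebraic intersection number.
\end{enumerate}
By (W1) and (W3), twists about separating curves preserve $\nu$. By (W2), a surface of positive genus with a boundary component of nonzero order contains a nonseparating curve with $w\neq0$. So if $\nu$ is flat, all orders vanish and no boundary component is ordinary.

\subsection{Strips and ends}

We write $X$ also for a point of $\M(S)$, viewed as a surface with the flat metric $|\varphi|$. An ordinary boundary component of order $m\leq-2$ will be called a \emph{pole}. The \emph{ends} of $S$ are its stops and its poles. We take the following facts from \cite[\S2]{HKK}; see also \cite{BS,CHQ}.

\begin{enumerate}
\item[(F1)] The metric completion adds a cone point of angle $(m_i+2)\pi$ for each ordinary component with $m_i\geq-1$. It adds a cone point of infinite angle for each interval between consecutive stops. Conversely, every complete half-translation surface of finite topological type with finitely many cone points of finite or infinite angle, at least one of them infinite, comes from a differential with zeros, poles and exponential singularities.

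\item[(F2)] Call $X$ \emph{generic} if it has no horizontal saddle connection. The rotation $e^{it}X$ is generic for all but countably many $t$. The horizontal rays from the cone points cut a generic surface into half-planes and $N$ strips, with one cone point on each boundary line of each piece. The midlines of the strips join ends of $S$ and cut the closed surface into discs. Varying the vectors of the $N$ saddle connections that cross the strips gives a connected open subset of $\M(S)$, the \emph{chamber} of $X$.

\item[(F3)] The complement of the convex hull of the cone points has one component for each end. The directions at infinity in this component form a line $\R$ for a stop, and a circle of length $k\pi$ for a pole of order $-k-2\leq-3$. Each such direction is the normal of a family of nested embedded half-planes, and every embedded half-plane belongs to one of these families. A pole of order $-2$ is a half-cylinder and contains no half-plane.
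\end{enumerate}

In a generic surface, the horizontal rays divide the angle at a cone point into sectors of angle $\pi$, which we call \emph{slots}. At a point of infinite angle the slots are ordered like $\Z$. A half-plane occupies one slot, and a strip occupies two.

\subsection{The hyperelliptic locus}

Suppose that $n=2$ and that no boundary component is ordinary. Then $r\leq2$ and $N=2g+r$. There are exactly two cone points $v_1,v_2$, both of infinite angle. Call $X\in\M(S)$ \emph{hyperelliptic} if it has a holomorphic involution which preserves $\varphi$, exchanges the stops, and has quotient $\mathbb P^1$. We use this word only for these types.

\begin{lemma}\label{lem:slots}
A generic surface $X$ is hyperelliptic if and only if there is an order preserving bijection between the slots at $v_1$ and those at $v_2$, such that every strip occupies two corresponding slots. In that case the midline of every strip joins two different stops.
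\end{lemma}

\begin{proof}
Given the bijection, rotate each strip by $\pi$ about the midpoint of its saddle connection, and exchange corresponding half-planes. These maps agree along the rays, so they define an involution preserving $\varphi$ and exchanging the stops. It fixes $N$ points in the strips, and also $p_1$ if $r=1$. This makes $2g+2$ fixed points, so the quotient is $\mathbb P^1$.

Conversely, the involution of a hyperelliptic surface exchanges $v_1$ and $v_2$, and has $N$ fixed points away from the $p_i$. Near each of them it is a rotation by $\pi$. A fixed point cannot lie in a half-plane. Nor can it lie on a ray from a cone point, since that ray would be a saddle connection. A strip contains at most one fixed point. Hence each of the $N$ strips is preserved, with its two sides exchanged and its two ends exchanged. The involution gives the required bijection.
\end{proof}

The criterion depends only on the chamber. Since the rotated chambers cover $\M(S)$, the hyperelliptic surfaces form a union of components.

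\section{Cutting Along a Line}\label{sec:cut}

A \emph{line} in $X$ is a properly embedded geodesic, infinite in both directions, which avoids the cone points. It determines an isotopy class of arcs in $S$ whose endpoints lie in ends of $S$. We say that an arc \emph{is a line of $X$} if its class arises in this way.

Let $\beta$ be a nonseparating arc with at least one endpoint on a stop. Let $S_\beta$ be the surface cut along $\beta$, with the restricted line field, and let $\beta_1,\beta_2\subset\partial S_\beta$ be the two copies of $\beta$. The ends of $S_\beta$ are formed from the pieces of the ends of $S$ together with $\beta_1$ and $\beta_2$. We call $\beta$ \emph{admissible} in the following three cases.
\begin{enumerate}
\item[(I)] It joins two different stops. Then $\beta_1$ and $\beta_2$ lie in different stops of $S_\beta$.
\item[(II)] It joins a stop to a pole. Then that pole disappears, and $\beta_1$ and $\beta_2$ lie in the same stop of $S_\beta$.
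\item[(III)] It joins a stop to itself, and the new ordinary boundary component of $S_\beta$ has order at most $-3$. One copy of $\beta$ lies in this pole and the other lies in a stop.
\end{enumerate}
In each case $S_\beta$ is a graded surface with the same $n$, and $N$ drops by one.

If $\beta$ is a line of $X$, we cut $X$ along it and glue a half-plane to each side. By (F1), the result is a point of $\M(S_\beta)$, which we call the \emph{cut} of $X$. By (F3), a nonseparating line with an endpoint on a stop is automatically admissible.

\begin{proposition}\label{prop:glue}
Let $\beta$ be admissible, and let $\Dc$ be a component of $\M(S_\beta)$.
\begin{enumerate}
\item Every $Y\in\Dc$ is the cut along $\beta$ of some $X\in\M(S)$.
\item All surfaces whose cut along $\beta$ lies in $\Dc$ belong to one component $\Phi_\beta(\Dc)$ of $\M(S)$. This component contains a generic surface in which $\beta$ is the midline of a strip.
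\item Let $\gamma$ be an arc in $S_\beta$ with both endpoints on stops. Suppose that within these stops its endpoints all come before the copies of $\beta$, or all come after them, in the boundary orientation. If $\gamma$ is a line of $Y$, then $X$ can be chosen in \textup{(1)} so that $\gamma$, regarded as an arc in $S$, is a line of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a homotopy along $\beta$ from $\nu$ to the tangent line of $\beta$. If $\beta$, or a copy of it, is represented by a geodesic, this homotopy and the marking lift the slope of the geodesic from $\R/\pi\Z$ to a real number.

We describe all the ways to undo a cut. Choose disjoint half-planes $H_1,H_2\subset Y$ in the ends containing $\beta_1,\beta_2$. Isotope the marking so that it identifies $S_\beta$ with $Y-(H_1\cup H_2)$ and $\beta_j$ with $\partial H_j$. Let $\theta_j\in\R$ be the slope of $\partial H_j$.

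If the end is a stop, $\theta_j$ is a coordinate on its line of directions. If the end is a pole of order $-k-2$, the identification can be changed by a Dehn twist about the pole, which changes $\theta_j$ by $\pm k\pi$. As $k\geq1$, the pairs consisting of a direction and an identification are again parametrized by $\theta_j\in\R$.

Now glue $\partial H_1$ to $\partial H_2$ by an isometry. The horizontal line fields match, and so do their homotopies to $\nu$, exactly when $\theta_1=\theta_2$. Call this common value $\theta$.

Every real $\theta$ is allowed, once the half-planes are pushed far enough out. In cases (I) and (III) they lie in different ends, so they are disjoint. In case (II), gluing half-planes whose normals differ by an angle $\Delta\geq\pi$ produces a pole of order $-1-\Delta/\pi$. So for a pole of order $m$ the condition $\theta_1=\theta_2$ says $\Delta=(-m-1)\pi\geq\pi$, and the half-planes are again disjoint. This proves (1).

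Every surface with cut $Y$ arises in this way. The choices are $\theta$, the depths of the two half-planes, and a shear along the seam. Any two sets of choices are joined by a path, along which the glued surface varies continuously. Hence all surfaces with cut $Y$ lie in one component $\Phi_\beta(Y)$.

Choose $\theta$ so that $Y$ has no saddle connection of slope $\theta$, and rotate so that $\theta=0$. The gluing then replaces two half-planes of the decomposition (F2) by a strip. The same replacement can be made throughout the chamber of $Y$, and the results fill one chamber of $\M(S)$. So $\Phi_\beta(Y)$ is locally constant in $Y$, which proves (2).

Finally, a line $\gamma$ as in (3) consists of a bounded segment and two rays going out to stops in fixed directions. For $|\theta|$ large, deep half-planes of slope $\theta$ miss it. Those which lie in stops come after the rays for one sign of $\theta$, and before them for the other. This proves (3).
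\end{proof}

\section{Strata of Low Genus}\label{sec:low}

We parametrize $\M(S)$ explicitly when $g\leq1$. Write the polar part of $h_i$ as $\sum_{k=1}^{n_i}c_{i,k}z^{-k}$. The directions of growth are determined by $\arg c_{i,n_i}$. So a marking of the stops, on top of a marking of the pointed surface, amounts to a choice of logarithms
\[
c_{i,n_i}=e^{\ell_i}.
\]
The Dehn twist about $\partial_i$ changes $\ell_i$ by $\pm2\pi\sqrt{-1}\,n_i$. The homotopy of line fields amounts to a logarithm of the constant factor of $\varphi$.

Each parametrization below is a bijection from $\M(S)$ to a complex manifold of dimension $N$. It is continuous, because nearby points of a chamber are related by piecewise affine maps with dilatation close to one. By invariance of domain it is a homeomorphism.

\begin{proposition}\label{prop:g0}
If $g=0$, then $\M(S)$ is nonempty and connected.
\end{proposition}

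\begin{proof}
On $\mathbb P^1$, any points and any polar parts determine $\varphi$ up to a constant factor. The homotopy class of its line field is determined by the $m_i$. For $r\geq3$, we get that $\M(S)$ is the product of the Teichm\"uller space of $r$-pointed spheres with $\C^{n+1}$. For $r\leq2$, put an exponential singularity at $\infty$, and the other point, if any, at $0$. Use the remaining affine maps to set $\ell_\infty=0$ and, when $r=1$, to center the polynomial $h$. What is left is an affine space.
\end{proof}

Now let $g=1$, and let $\T$ be the Teichm\"uller space of $r$-pointed tori. It is simply connected. Write $X=\C/(\Z+\tau\Z)$ and $\varphi=F\,dz^2$. Fix two curves in $S$ which meet once. They bound a fundamental domain, in which we regard the $p_i$ as complex numbers.

The form $\eta=dF/F$ is meromorphic, with residue $m_i$ at $p_i$. Its periods along the two curves are prescribed by $\nu$. We can construct $\eta$ with any given polar parts and with the correct first period. Integrate $z\eta$ around the fundamental domain. Since its residue at $p_i$ is $m_ip_i-c_{i,1}$, the second period is correct if and only if
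\begin{equation}\label{eq:torus}
\sum_{n_i>0}c_{i,1}=\kappa,\qquad\text{where}\quad\kappa=\sum_i m_ip_i+A+B\tau .
\end{equation}
The integers $A$ and $B$ are, up to sign, the winding numbers of the two curves. Thus $\M(S)$ is the product of $\C$ with the solution set of \eqref{eq:torus}, the leading coefficients being replaced by their logarithms. The holomorphic function $\kappa$ on $\T$ vanishes identically exactly when $\nu$ is flat.

\begin{proposition}\label{prop:g1}
Theorem \ref{thm:main} holds for $g=1$. If moreover $n=2$ and $\nu$ is flat, every point of $\M(S)$ is hyperelliptic.
\end{proposition}

\begin{proof}
If some $n_i\geq2$, solve \eqref{eq:torus} for $c_{i,1}$ to get $\M(S)\cong\T\times\C^n$. Otherwise, after renumbering, the equation is
\[
e^{\ell_1}+\dots+e^{\ell_n}=\kappa .
\]

Suppose $n\geq2$. The solution set maps submersively onto $\T$. Each fiber is a $\Z^n$-cover of the complement of the coordinate hyperplanes in an affine hyperplane of $\C^n$. If $n\geq3$, or if $\kappa\neq0$, the coordinate hyperplanes cut out $n$ distinct nonempty divisors. Small loops around them generate $\Z^n$, so the fiber is connected. Hence $\M(S)$ is connected unless $n=2$ and $\kappa\equiv0$. This is case (c), where the components are the level sets of $\ell_1-\ell_2$.

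Suppose $n=1$. The solution set is the cover of $\{\kappa\neq0\}$ on which $\log\kappa$ is defined. It is empty if $\kappa\equiv0$, and connected if $\kappa$ has a simple zero. It consists of $\Z$ copies of $\T$ if $\kappa$ has no zero. If all $m_i$ vanish, then $r=1$ and $\kappa=A+B\tau$, which gives case (a).

Otherwise $d\kappa$ vanishes nowhere. For fixed $\tau$, the equation $\kappa=0$ defines an affine hyperplane in the variables $p_i$. It misses the configuration space exactly when it is one of the hyperplanes $p_i-p_j=\lambda$ with $\lambda\in\Z+\tau\Z$. This happens when just two orders are nonzero, equal to $\pm m$, and $m$ divides $A$ and $B$. By (W1), this is case (b).

Finally, if $n=2$ and $\nu$ is flat, then $\eta=dh$ for an elliptic function $h$ of degree two. The covering involution of $h$ makes $\varphi$ hyperelliptic.
\end{proof}

Case (b) will come up during the induction, and we need one more fact about it.

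\begin{lemma}\label{lem:twist}
In case \textup{(b)}, let $T\subset S$ be a one-holed torus containing a nonseparating curve with $w\neq0$. Then the powers of the Dehn twist $t$ about $\partial T$ act transitively on the components of $\M(S)$.
\end{lemma}

\begin{proof}
Fix a branch of $\log\kappa$ on $\T$. The components are indexed by the values of $\ell-\log\kappa$ in $2\pi\sqrt{-1}\,\Z$. The twist preserves $\nu$, so it changes this function on $\T\times\C$ by a constant.

To compute the constant, take the two curves of \eqref{eq:torus} inside $T$. Then $(A,B)\neq(0,0)$. Take a point of $\T$ at which the complement of $T$ is a tiny round disc. Rotating this disc once, together with the $p_i$ and the direction of growth, gives a path from our point to its image under $t^{\pm1}$. Along the path $\ell$ changes by $2\pi\sqrt{-1}$, while $\kappa$ stays close to $A+B\tau\neq0$. So the constant is $\pm2\pi\sqrt{-1}$.
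\end{proof}

\section{Connectedness in Higher Genus}\label{sec:high}

\subsection{Our strategy}

We follow the pattern of Fulton's proof that the moduli space of curves is irreducible \cite{Ful}. One singles out degenerate objects which are understood by induction, and shows that they all lie in one component. Then one shows that every component contains such an object.

By a \emph{loop} we mean a nonseparating arc with both endpoints on the same stop. We say that a component \emph{has a loop} if some loop is a line of one of its surfaces. These surfaces are our degenerate objects.

\begin{proposition}\label{prop:unique}
If $g\geq2$, exactly one component of $\M(S)$ has a loop, and it is not hyperelliptic.
\end{proposition}

\begin{proposition}\label{prop:exist}
If $g\geq2$, every nonhyperelliptic component of $\M(S)$ has a loop.
\end{proposition}

Together with the count of hyperelliptic components in Section \ref{sub:hyp}, these prove Theorem \ref{thm:main}. We argue by induction on the genus, starting from Section \ref{sec:low}.

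\begin{inductionhypothesis}\label{hyp}
We have $g\geq2$, and Theorem \ref{thm:main} holds in genus less than $g$. In particular, if a graded surface of smaller genus has a pole, then its marked stratum is nonempty, and it is connected outside case (b).
\end{inductionhypothesis}

\subsection{The reduction argument}

Here we prove Proposition \ref{prop:unique}.

Let $a$ be an oriented nonseparating curve. A \emph{tether} for $a$ is an arc from a stop to the right side of $a$, otherwise disjoint from $a$. Going along the tether, around $a$ and back gives a loop $\alpha$, and every loop has this form. The new ordinary component of $S_\alpha$ is parallel to $a$ and has order $-w(a)-2$. So $\alpha$ is admissible exactly when $w(a)>0$. From now on, a curve with $w\neq0$ is oriented so that $w>0$.

Two loops are \emph{compatible} if their curves and tethers can be chosen disjoint, with the union of the two curves nonseparating.

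\begin{claim}\label{cl:both}
Two compatible admissible loops $\alpha$ and $\gamma$ are both lines of some $X\in\M(S)$.
\end{claim}

\begin{proof}
The loop $\gamma$ is admissible in $S_\alpha$, and $\M((S_\alpha)_\gamma)$ is nonempty by Induction Hypothesis \ref{hyp}. By Proposition \ref{prop:glue}(1), $\gamma$ is a line of some $Y\in\M(S_\alpha)$. Now apply Proposition \ref{prop:glue}(3).
\end{proof}

\begin{claim}\label{cl:K}
For every admissible loop $\alpha$, there are surfaces in which $\alpha$ is a line, and they all lie in one component $K(\alpha)$. Compatible admissible loops give the same component.
\end{claim}

\begin{proof}
The second statement follows from Claim \ref{cl:both} for any two loops satisfying the first. The first follows from Proposition \ref{prop:glue} and Induction Hypothesis \ref{hyp}, unless $S_\alpha$ falls under case (b). Call $\alpha$ \emph{exceptional} in that case. Then $w(a)+2$ divides $w(c)$ for every nonseparating curve $c$ in $S_\alpha$. We record a consequence.
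\begin{itemize}
\item[$(*)$] If an admissible loop with curve $a$ is compatible with one with curve $c$, and $w(a)\geq w(c)>0$, then the first loop is not exceptional.
\end{itemize}

Let $\alpha$ be exceptional, so that $g=2$ and there is one stop. Since $S_\alpha$ has a pole, it contains a nonseparating curve $c$ with $w(c)>0$. Divisibility gives $w(c)>w(a)$. Choose a one-holed torus $T\subset S_\alpha$ containing $c$, and an arc $\rho$ from the stop to $\partial T$ which starts before $\alpha$ and misses it. Extend $\rho$ inside $T$ to a tether for $c$, and let $\gamma$ be the resulting loop. Put $\gamma_j=t^j\gamma$, where $t$ is the twist about $\partial T$, supported in $T$. Each $\gamma_j$ is compatible with $\alpha$, so by $(*)$ it is not exceptional.

The curve $a$ is nonseparating in $S-(T\cup\rho)$. Twisting a dual curve about $a$ and using (W3), we find in this subsurface a nonseparating curve $a'$ with $w(a')\geq w(c)$. Give it a tether in the same subsurface. The resulting loop $\alpha'$ is compatible with every $\gamma_j$, and by $(*)$ it is not exceptional. Hence $K(\gamma_j)=K(\alpha')$ for all $j$.

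By Propositions \ref{prop:g0} and \ref{prop:glue}(1), $\gamma$ is a line of some surface in $\M(S_\alpha)$. By Lemma \ref{lem:twist}, every component $\Dc$ of $\M(S_\alpha)$ therefore contains a surface in which some $\gamma_j$ is a line. Proposition \ref{prop:glue}(3) gives
\[
\Phi_\alpha(\Dc)=K(\gamma_j)=K(\alpha'),
\]
which does not depend on $\Dc$.
\end{proof}

It remains to see that $K(\alpha)$ does not depend on $\alpha$. This is a question about curves with nonzero winding number, and the following lemma answers it. Its proof is in Section \ref{sub:arcs}.

\begin{lemma}\label{lem:arcs}
Let $R$ be a connected surface of positive genus with a line field. Let $x,y,q$ be distinct boundary components, with $q$ of nonzero order, and let $u\subset x$ be an interval. Then any two arcs from $u$ to $y$ are joined by a sequence of such arcs with the following property. Consecutive arcs are disjoint, and both miss some nonseparating curve with $w\neq0$.
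\end{lemma}

\begin{claim}\label{cl:curve}
The component $K(\alpha)$ depends only on the curve $a$. Writing it as $K(a)$, we have $K(a)=K(c)$ whenever $a$ and $c$ are disjoint curves with $w\neq0$ whose union is nonseparating.
\end{claim}

\begin{proof}
Fix a stop $u$. Apply Lemma \ref{lem:arcs} to $S$ cut along $a$. Take for $y$ the right side of $a$, and for $q$ its left side, which has order $-w(a)-2\neq0$. It is then enough to compare two disjoint tethers $\sigma,\sigma'$ which miss a curve $c$ with $w\neq0$, where $a\cup c$ is nonseparating.

Cut $S$ along $a$, $c$ and $\sigma$. The result is connected. Cutting it along $\sigma'$ leaves at most two pieces, and each piece meets $u$ next to the initial point of $\sigma'$. One of the pieces contains the right side of $c$. So $c$ has a tether from $u$ which misses $a\cup\sigma\cup\sigma'$. The resulting loop is compatible with the loops of both $\sigma$ and $\sigma'$, so these give the same component.

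Thus $K(\alpha)$ depends only on $a$ and $u$. If $a$ and $c$ are as in the statement, they have disjoint tethers starting from any two prescribed stops, and so they give the same component. Every $a$ admits such a $c$, by (W2) applied to $q$. This removes the dependence on $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Call two nonseparating curves \emph{adjacent} if they are disjoint and their union is nonseparating. For $g\geq2$ the resulting graph is connected \cite{Har}. We extend $K$ to its vertices with $w=0$, in such a way that it is constant along edges.

Since $\sum m_i=4g-4>0$, we can fix a boundary component $y$ of nonzero order. Let $z$ be a nonseparating curve with $w(z)=0$, and fix one of its sides $x$. For an arc $\sigma$ from $x$ to $y$, let $z_\sigma$ be the curve obtained by sliding $z$ along $\sigma$ across $y$. By (W2), $w(z_\sigma)\neq0$. A curve which is adjacent to $z$ and misses $\sigma$ is adjacent to $z_\sigma$.

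The other side of $z$ has order $-2$, so it can serve as $q$ in Lemma \ref{lem:arcs}. That lemma and Claim \ref{cl:curve} show that $K(z_\sigma)$ does not depend on $\sigma$. Define $K(z)$ to be this component.

Let $c$ be adjacent to $z$, and choose $\sigma$ missing $c$. If $w(c)\neq0$, then $K(c)=K(z_\sigma)=K(z)$. If $w(c)=0$, the case just treated applies to the adjacent curves $c$ and $z_\sigma$, and gives the same equalities. Hence $K$ is constant.

By Proposition \ref{prop:glue}(2), this component contains a generic surface in which a loop is the midline of a strip. By Lemma \ref{lem:slots}, it is not hyperelliptic.
\end{proof}

\subsection{The degeneration argument}

We now produce loops. The tool is the following consequence of Proposition \ref{prop:glue}(3):
\begin{equation}\label{eq:lift}
\text{if $\Dc\subset\M(S_\beta)$ has a loop, then so does $\Phi_\beta(\Dc)$.}
\end{equation}
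Indeed, place both endpoints of the loop before the copies of $\beta$. They then lie on the same stop of $S$, and the arc is still nonseparating.

\begin{lemma}\label{lem:stops}
If $g\geq1$, every component of $\M(S)$ contains a surface with a nonseparating line whose endpoints are both on stops.
\end{lemma}

\begin{proof}
We use induction on the number of poles. Take a generic surface in the component. By (F2), the midlines of its strips form a connected graph filling the closed surface. If there are no poles, all midlines join stops, and one of them is nonseparating because $g\geq1$.

Otherwise some midline $\beta$ joins a stop to a pole. It joins different boundary components, so it is nonseparating, and $S_\beta$ has the same genus and one pole fewer. Apply the inductive statement to the component of the cut, and then use Proposition \ref{prop:glue}(3).
\end{proof}

\begin{lemma}\label{lem:g1loop}
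If $g=1$ and $\nu$ is not flat, every component of $\M(S)$ has a loop.
\end{lemma}

\begin{proof}
For $n=1$ this is Lemma \ref{lem:stops}. For $n\geq2$ the space $\M(S)$ is connected, by Proposition \ref{prop:g1}. There is an admissible loop because $\nu$ is not flat. It is a line of some surface, by Propositions \ref{prop:g0} and \ref{prop:glue}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We use induction on $N$. Let $\Cc$ be a component without a loop. We must show that it is hyperelliptic.

Let $\beta$ be any nonseparating line between stops in any surface of $\Cc$. Such lines exist by Lemma \ref{lem:stops}. The two stops are different, so $n\geq2$. The surface $S_\beta$ has positive genus and the same ordinary boundary components as $S$. By \eqref{eq:lift}, the component of the cut has no loop. By induction and Lemma \ref{lem:g1loop}, we conclude that
\begin{equation}\label{eq:alt}
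\text{the cut is hyperelliptic, or $S_\beta$ has genus one and $\nu$ is flat on it.}
\end{equation}
In either case $S$ has no ordinary boundary component.

\smallskip
\emph{The case $n=2$.} By Proposition \ref{prop:g1}, the cut is hyperelliptic under both alternatives. Take a generic $X\in\Cc$. It has a nonseparating midline $\beta$. As $S_\beta$ has positive genus, it has a second one, $\beta'$. The two cuts are generic and have the same slots as $X$.

Lemma \ref{lem:slots} gives two order preserving bijections between the slots at $v_1$ and those at $v_2$. The first pairs the slots of every strip except possibly that of $\beta$. The second does so except possibly for the strip of $\beta'$. Since $N\geq5$, there is a third strip. So the bijections agree on one slot, and hence they are equal. By Lemma \ref{lem:slots}, $X$ is hyperelliptic.

\smallskip
\emph{The case $n\geq3$.} We derive a contradiction. Only the second alternative of \eqref{eq:alt} is possible. So $g=2$, and cutting along $\beta$ splits one boundary component into two components $d_1,d_2$ of order zero. Let $d\subset S_\beta$ be a curve parallel to $d_1$. Then $w(d)=\pm2$.

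Choose an arc $\gamma$ in $S_\beta$ from a stop on $d_1$ to a stop on $d_2$, with its endpoints before the copies of $\beta$. Both $\gamma$ and $t_d\gamma$ are admissible in $S_\beta$. By Propositions \ref{prop:g1} and \ref{prop:glue}(1), each is a line of some surface in $\M(S_\beta)$, and this space is connected. By Proposition \ref{prop:glue}(3), each is a line of some surface in $\Cc$.

So \eqref{eq:alt} applies to both, and all boundary components of $S_\gamma$ and of $S_{t_d\gamma}$ have order zero. In $S$, the endpoints of $\gamma$ lie on the same boundary component. Let $c$ be a curve formed by $\gamma$ and an arc of that component. Then $c$ is parallel to a boundary component of $S_\gamma$, and $t_dc$ to the corresponding one of $S_{t_d\gamma}$. Hence $w(t_dc)=w(c)$. But $\gamma$ crosses $d$ once, so (W3) gives $w(t_dc)=w(c)\pm2$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:arcs}}\label{sub:arcs}

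We first use the surgery of Hatcher \cite{Hat}. Suppose that two arcs $\sigma$ and $\sigma'$ from $u$ to $y$ cross. Follow $\sigma'$ from $u$ to its first intersection with $\sigma$, and then run parallel to $\sigma$ until reaching $y$. The new arc misses $\sigma$ and meets $\sigma'$ fewer times than $\sigma$ does. By induction, we may assume that $\sigma$ and $\sigma'$ are disjoint.

Cutting $R$ along either arc alone leaves a connected surface of the same genus. If $\sigma\cup\sigma'$ separates $R$, one of the two pieces therefore has positive genus. This piece meets $u$ and $y$, and we choose in it a nonseparating arc $\sigma''$ from $u$ to $y$. Neither $\sigma\cup\sigma''$ nor $\sigma''\cup\sigma'$ separates $R$. So we may also assume that $\sigma\cup\sigma'$ is nonseparating.

Cutting along both arcs then gives a connected surface with two new boundary components. A curve $c$ parallel to one of them is nonseparating in $R$. Slide $c$ across $q$ within the cut surface to get a curve $c'$, which is also nonseparating in $R$. By (W2), the winding numbers of $c$ and $c'$ differ by the order of $q$. So one of them is nonzero. \qed

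\subsection{The hyperelliptic components}\label{sub:hyp}

We finish the proof of Theorem \ref{thm:main}. Let $g\geq2$ and $n=2$, with no ordinary boundary component. By Propositions \ref{prop:unique} and \ref{prop:exist}, only the hyperelliptic components remain to be counted.

A hyperelliptic $X\in\M(S)$ determines a hyperelliptic involution $\iota$ of $S$ which preserves $\nu$. By the proof of Lemma \ref{lem:slots}, $\iota$ is constant on chambers, and hence on components.

Conversely, let $\iota$ be such an involution. Regard $S/\iota$, with small discs around the branch points removed, as a graded surface of genus zero. It has one stop and $N$ ordinary components of order $-1$. Its marked stratum is nonempty and connected, by Proposition \ref{prop:g0}. Pulling back its points gives the differentials
\begin{equation}\label{eq:hyp}
\varphi=e^x\,\frac{dx^2}{y^2},\qquad y^2=\prod_{j=1}^N(x-a_j),
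\end{equation}
with markings for which the involution is $\iota$. As $\iota$ acts by $-1$ on $H^1(S,\Z)$, it preserves only one homotopy class of line fields, by (W1). So these marked differentials lie in $\M(S)$. Up to rotation, they are all the points of $\M(S)$ with involution $\iota$. Hence $\iota$ accounts for exactly one component.

To see that there are infinitely many involutions, choose a one-holed torus $T\subset S$ containing a nonseparating curve $c$ with $w(c)\neq0$. If $\iota$ preserved $\partial T$ up to isotopy, it would act by $-1$ on $H_1(T)$. It would then reverse $c$, forcing $w(c)=0$. So no nonzero power of the twist $t$ about $\partial T$ commutes with $\iota$. The involutions $t^j\iota t^{-j}$ are therefore distinct, and they all preserve $\nu$. \qed

\section{Components of Strata and of Stability Spaces}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:unmarked}]
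Let $G$ be the group of mapping classes of $S$ which preserve each boundary component and the set of stops. The components of the stratum are the $G$-orbits of components of the marked strata, as $\nu$ ranges over the homotopy classes of line fields with orders $m_i$.

The hyperelliptic differentials are those in \eqref{eq:hyp}. They form one connected family for each of the two types in the statement. By Theorem \ref{thm:main}, each $\nu$ has exactly one nonhyperelliptic component. So the remaining components of the stratum correspond to the $G$-orbits of line fields, and the monodromy group of each is the stabilizer of $\nu$.

For $g\geq2$ these orbits were determined by Lekili and Polishchuk \cite[\S1.2]{LP}, extending work of Kawazumi \cite{Kaw}. The nonorientable line fields with given orders form one orbit. Orientable ones exist when all $m_i$ are even. They form two orbits, distinguished by the Arf invariant, if all $m_i$ are divisible by four, and one orbit otherwise. Finally, $\varphi$ is the square of a $1$-form exactly when its horizontal line field is orientable.
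\end{proof}

The same argument applies for $g\leq1$, because boundary twists lie in $G$. There the components of the stratum correspond to the $G$-orbits of line fields, except that the flat line field does not occur when $g=r=n=1$.

\begin{proof}[Proof of Corollary \ref{cor:stab}]
Combine Theorems \ref{thm:main} and \ref{thm:hkk}. Case (b) does not arise, since a fully stopped surface with $n=1$ has only one boundary component.
\end{proof}

\end{document}
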